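\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{example}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Schr\"odinger systems in $L^p$]{An elementary proof of the generation theorem for Schr\"odinger systems in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
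Kunze, Lorenzi, Maichine and Rhandi proved that, for a class of dissipative matrix potentials $V$, the operator $\dv(Q\nabla u)+Vu$ with domain $\{u\in W^{2,p}: Vu\in L^p\}$ generates a contraction semigroup on $L^p(\R^d;\CC^m)$, $1<p<\infty$. Their proof rests on a noncommutative Dore--Venni theorem. We deduce the result from the classical resolvent estimate for one scalar elliptic equation, using only Schur's triangular form and cut-off functions. The argument needs less of $V$: it suffices that $(D_jV)V^{-1}$ be bounded. It also characterizes analyticity of the semigroup and, for $Q=I$, gives the domain of the generator in $L^1$.
\end{abstract}
\maketitle

\section{Introduction}

For an elliptic operator with unbounded coefficients, finding the domain of the generator is often harder than constructing the semigroup. In the case of a Schr\"odinger system $\mathscr{L}u=\dv(Q\nabla u)+Vu$, the question is whether $u,\mathscr{L}u\in L^p$ forces each of the two summands of $\mathscr{L}u$ to lie in $L^p$. The matrices $V(x)$ need not be normal, and their eigenvalues may have different orders of magnitude and dominant imaginary parts. Comparison with a scalar Schr\"odinger operator therefore says little about $Vu$.

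Kunze, Lorenzi, Maichine and Rhandi \cite[Theorem 3.2 and Corollary 3.3]{klmr} answered the question affirmatively when $V+I$ is dissipative and $D_jV(-V)^{-\alpha}$ is bounded for some $\alpha\in[0,\frac12)$. As in the earlier work \cite{hlprs}, the main tool is the theorem of Monniaux and Pr\"uss \cite{mp} on sums of noncommuting operators in UMD spaces. To check its assumptions, they use the bounded $H^\infty$-calculus of the diffusion operator, the $L^{p'}$-boundedness of its Riesz transform, and bounds for imaginary powers of accretive matrices. They then derive a commutator estimate by a double approximation.

Several later papers treat related classes of potentials. In \cite{mr} the theorem of \cite{klmr} is taken as input and a scalar potential $v$ with $|\nabla v|\le cv$ is added. In \cite{kmr} generation is proved without growth conditions, but only the maximal domain is identified, while in \cite{almr} the matrix $V$ is controlled by an auxiliary scalar potential. The paper \cite{alm}, again based on \cite{mp}, reaches $\alpha<1$ for potentials with numerical range in a sector and with bounds on two derivatives. Singular potentials are allowed in \cite{allr, allor} if they are symmetric with comparable eigenvalues, and in \cite{all} if they are sectorial with a subordinate off-diagonal part. None of these results gives a new proof of the full theorem of \cite{klmr}, and we know of no proof other than the original one.

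Here we give a short proof which uses none of the tools listed above. Apart from the Lumer--Phillips theorem, its only analytic input is the textbook resolvent estimate for a scalar equation without potential. The key observation is one of linear algebra. If an accretive matrix is put in upper triangular form, \emph{with the eigenvalues ordered by increasing modulus}, then no entry exceeds twice the diagonal entry of its column in modulus. Back substitution therefore solves the system with a constant potential, with bounds independent of that potential. Since $V$ has small relative oscillation on all cubes of one fixed size, these solutions can be glued together.

The gluing is the classical method of freezing coefficients, and we claim no novelty for it. For unbounded potentials it is a standard device in the separation theory of Boimatov and Otelbaev; see \cite{boi}, and see \cite{meg} for $L^p$-separation of ordinary differential operators with positive Hermitian matrix potentials. Relative oscillation conditions such as \eqref{eq.osc} below go back to Titchmarsh and Levitan, cf.\ \cite{lev}. Triangular forms with ordered diagonal are familiar from the Kreiss matrix theorem \cite{kreiss}. Our contribution is the uniform estimate of Lemma \ref{l.constant}, with its elementary proof, and the observation that it suffices for the theorem of \cite{klmr}.

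Section \ref{s.hyp} contains the hypotheses, the scalar estimate and two elementary lemmas. The generation theorem is proved in Section \ref{s.gen}. Section \ref{s.further}, which is not needed for that proof, records two by-products of the method.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\la\cdot,\cdot\ra$ for the inner product of $\CC^m$, and $|x|_\infty=\max_j|x_j|$. For a scalar or vector-valued function $u$ on $\R^d$ we put $\|u\|_p^p=\int_{\R^d}|u|^p\,dx$ and $|\nabla u|^2=\sum_j|D_ju|^2$. The norm of $W^{2,p}$ is $\|\cdot\|_{2,p}$, and $p'$ is the exponent conjugate to $p$. All function spaces are complex.

\section{Hypotheses and preliminaries}\label{s.hyp}

The following conditions are in force in the whole paper. Except in Subsection \ref{ss.L1}, the exponent $p\in(1,\infty)$ is fixed.

\begin{hyp}\label{hyp}
Let $d,m\ge1$ be integers.
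\begin{enumerate}[(a)]
\item The function $Q=(q_{ij}):\R^d\to\R^{d\times d}$ is Lipschitz continuous. Its values are symmetric matrices with $\eta_1I\le Q(x)\le\eta_2I$, for some constants $\eta_1,\eta_2>0$.
\item The function $V:\R^d\to\CC^{m\times m}$ is locally Lipschitz continuous, and there is $K>0$ such that, for all $\xi\in\CC^m$,
\begin{align}
\Re\la V(x)\xi,\xi\ra&\le-|\xi|^2 &&\text{for every }x\in\R^d,\label{eq.diss}\\
\sum_{j=1}^d|D_jV(x)\xi|&\le K|V(x)\xi| &&\text{for almost every }x\in\R^d.\label{eq.grad}
\end{align}
\end{enumerate}
\end{hyp}

For scalar functions we set $\mathscr{A}v=\dv(Q\nabla v)-v$. In $L^p(\R^d;\CC^m)$, let $A_p$ act as $\mathscr{A}$ on each component, with $D(A_p)=W^{2,p}(\R^d;\CC^m)$. Let $V_p$ be the closed operator of multiplication by $V$, with $D(V_p)=\{u\in L^p:Vu\in L^p\}$. As in \cite{klmr}, the operator to be studied is
\[
L_p=A_p+V_p,\qquad D(L_p)=D(A_p)\cap D(V_p).
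\]

\begin{rem}\label{r.compare}
The hypotheses of \cite{klmr} imply ours. The conditions on $Q$ are the same. In \cite{klmr} the potential is real with entries in $W^{1,\infty}_{\mathrm{loc}}$, it satisfies \eqref{eq.diss} for real $\xi$, and each $D_jV(-V)^{-\alpha}$ is bounded for some $\alpha\in[0,\frac12)$. Splitting $\xi$ into real and imaginary parts gives \eqref{eq.diss} for complex $\xi$. Hence $|e^{tV(x)}|\le e^{-t}$ for $t\ge0$, and
\[
|(-V(x))^{\alpha-1}|=\Big|\frac1{\Gamma(1-\alpha)}\int_0^\infty t^{-\alpha}e^{tV(x)}\,dt\Big|\le1 .
\]
So $D_jV(-V)^{-1}=D_jV(-V)^{-\alpha}(-V)^{\alpha-1}$ is bounded, which is \eqref{eq.grad}.
\end{rem}

\begin{example}
Let $J\neq0$ be a real antisymmetric matrix and let $V=-I+wJ$ with a real function $w$. Since $|V\xi|^2=|\xi|^2+w^2|J\xi|^2$, Hypotheses \ref{hyp}(b) hold for $w(x)=1+|x|^s$ with any $s\ge1$, and for $w(x)=e^{|x|}$. The hypotheses of \cite{klmr} require $s<2$.
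\end{example}

We quote the following classical fact about a single equation.

\begin{prop}\label{p.scalar}
There are constants $\omega,c\ge1$, depending only on $d$, $p$ and $Q$, with the following property. If $\Re\mu\ge\omega$ and $g\in L^p(\R^d)$, then the equation $\mu v-\mathscr{A}v=g$ has a unique solution $v\in W^{2,p}(\R^d)$, and
\begin{equation}\label{eq.scalar}
|\mu|\,\|v\|_p+|\mu|^{1/2}\|\nabla v\|_p\le c\|g\|_p .
\end{equation}
In particular, $A_p$ is closed.
\end{prop}

This is Agmon's estimate \cite{agmon}. For the principal part $\mathscr{A}_0=\sum_{i,j}q_{ij}D_{ij}$ it can be found in \cite[Theorems 3.1.2 and 3.1.3]{lun}. The difference $\mathscr{A}-\mathscr{A}_0$ is a first order operator with bounded coefficients, so $(\mathscr{A}-\mathscr{A}_0)(\mu-\mathscr{A}_0)^{-1}$ has norm $O(|\mu|^{-1/2})$. A Neumann series then gives the statement for $\mathscr{A}$, with larger $\omega$ and $c$.

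The dissipativity of $L_p$ is also standard. We include the proof.

\begin{lem}\label{l.diss}
For $u\in D(L_p)$ and $\lambda\ge0$ we have $(\lambda+2)\|u\|_p\le\|(\lambda-L_p)u\|_p$.
\end{lem}

\begin{proof}
For $\eps>0$, the function $F(z)=\frac1p(|z|^2+\eps)^{p/2}$ is smooth and convex on $\CC^m=\R^{2m}$. For a test function $u$, integration by parts thus gives
\[
\Re\int_{\R^d}\big\la\dv(Q\nabla u),(|u|^2+\eps)^{\frac p2-1}u\big\ra\,dx
=-\int_{\R^d}\sum_{i,j}q_{ij}F''(u)[D_iu,D_ju]\,dx\le0 .
\]
Put $u^*=|u|^{p-2}u$, with $u^*=0$ where $u=0$. Letting $\eps\to0$ and using density, we obtain $\Re\int\la A_pu,u^*\ra\,dx\le-\|u\|_p^p$ for all $u\in D(A_p)$. For $u\in D(L_p)$, this and \eqref{eq.diss} yield $(\lambda+2)\|u\|_p^p\le\Re\int\la(\lambda-L_p)u,u^*\ra\,dx$. Now apply H\"older's inequality.
\end{proof}

Condition \eqref{eq.grad} will be used only through the next lemma.

\begin{lem}\label{l.osc}
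If $0<r\le\frac1{2K}$ and $|x-y|_\infty\le r$, then
\begin{equation}\label{eq.osc}
|(V(x)-V(y))\xi|\le2Kr\,|V(y)\xi|,\qquad\xi\in\CC^m .
\end{equation}
\end{lem}

\begin{proof}
Fix $y$ and $\xi$, and let $M$ be the maximum of the left-hand side over the cube $|x-y|_\infty\le r$. By \eqref{eq.grad}, $\sum_j|D_jV\xi|\le K(|V(y)\xi|+M)$ almost everywhere in this cube. The mean value inequality for Lipschitz functions gives $M\le Kr(|V(y)\xi|+M)$, and $Kr\le\frac12$.
\end{proof}

\section{The generation result}\label{s.gen}

We begin with constant potentials. The point of the following lemma is that the constant $C$ does not depend on the matrix.

\begin{lem}\label{l.constant}
Let $\omega,c$ be as in Proposition \ref{p.scalar} and put $C=2m(1+2c)^m$. Let $B\in\CC^{m\times m}$ satisfy $\Re\la B\xi,\xi\ra\ge\omega|\xi|^2$ for all $\xi\in\CC^m$, and let $\beta$ be the smallest modulus of an eigenvalue of $B$. Then, for every $f\in L^p(\R^d;\CC^m)$, the system $Bu-A_pu=f$ has a unique solution $u\in D(A_p)$, and
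\begin{equation}\label{eq.constant}
\|Bu\|_p+\beta\|u\|_p+\beta^{1/2}\|\nabla u\|_p\le C\|f\|_p .
\end{equation}
\end{lem}

\begin{proof}
By Schur's theorem \cite[Theorem 2.3.1]{hj}, a complex square matrix is unitarily similar to an upper triangular matrix whose diagonal lists the eigenvalues in any prescribed order. A constant unitary matrix commutes with $A_p$ and preserves all norms in \eqref{eq.constant}. We may therefore assume that $B=(b_{ij})$ is upper triangular and
\[
\beta=|b_{11}|\le|b_{22}|\le\dots\le|b_{mm}| .
\]
The matrix $B+B^*$ is positive definite, so its principal $2\times2$ minors are positive. Hence
\begin{equation}\label{eq.column}
|b_{ij}|\le2(\Re b_{ii})^{1/2}(\Re b_{jj})^{1/2}\le2|b_{jj}|,\qquad i<j .
\end{equation}
The system now reads
\[
(b_{ii}-\mathscr{A})u_i=f_i-\sum_{j>i}b_{ij}u_j,\qquad i=1,\dots,m .
\]
As $\Re b_{ii}\ge\omega$, Proposition \ref{p.scalar} determines $u_m,u_{m-1},\dots,u_1$ in turn. By \eqref{eq.scalar} and \eqref{eq.column}, the numbers $N_i=|b_{ii}|\,\|u_i\|_p+|b_{ii}|^{1/2}\|\nabla u_i\|_p$ satisfy
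\[
N_i\le c\Big(\|f\|_p+2\sum_{j>i}N_j\Big).
\]
Thus the expression in parentheses grows at most by the factor $1+2c$ when $i$ is lowered by one, and so $2\sum_jN_j\le(1+2c)^m\|f\|_p$. Using \eqref{eq.column} once more, we get $\|Bu\|_p\le2m\sum_jN_j$. The other two terms in \eqref{eq.constant} add up to at most $\sum_jN_j$.
\end{proof}

By Remark \ref{r.compare}, the next theorem contains Theorem 3.2 and Corollary 3.3 of \cite{klmr}.

\begin{thm}\label{t.main}
Under Hypotheses \ref{hyp} and for $1<p<\infty$, the operator $L_p$ with domain $D(A_p)\cap D(V_p)$ is closed and densely defined, and it generates a strongly continuous contraction semigroup $\{S_p(t)\}_{t\ge0}$ on $L^p(\R^d;\CC^m)$. In particular, $\|(\lambda-L_p)^{-1}\|\le1/\Re\lambda$ for $\Re\lambda>0$, so that $-L_p$ is sectorial with spectral angle at most $\frac\pi2$.
\end{thm}

\begin{proof}
The domain of $L_p$ contains the test functions, and $L_p$ is dissipative by Lemma \ref{l.diss}. By the Lumer--Phillips theorem \cite[Proposition II.3.14 and Theorem II.3.15]{en}, all assertions follow if $\lambda-L_p$ is surjective for some $\lambda>0$.

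\emph{Step 1: freezing the potential.}
Put $r=(2^{d+3}KC)^{-1}$, with $C$ from Lemma \ref{l.constant}. Choose $\zeta\in C_c^\infty((-r,r)^d)$ with $0\le\zeta\le1$ and $\zeta=1$ on the cube $P=[-\frac r2,\frac r2)^d$. Let $\lambda\ge\omega$, and let $f\in L^p(\R^d;\CC^m)$ have compact support. For $y\in r\Z^d$ set
\[
f_y=\mathbf{1}_{y+P}f,\qquad\zeta_y=\zeta(\cdot-y),\qquad u_y=(\lambda-V(y)-A_p)^{-1}f_y .
\]
The inverse exists by Lemma \ref{l.constant} with $B=\lambda-V(y)$. Since $\beta\ge\lambda\ge1$ for this matrix, \eqref{eq.constant} gives
\begin{equation}\label{eq.local}
\|V(y)u_y\|_p\le C\|f_y\|_p,\qquad\|u_y\|_p+\|\nabla u_y\|_p\le C\lambda^{-1/2}\|f_y\|_p .
\end{equation}
The function $\zeta_yu_y\in D(A_p)$ has compact support and hence belongs to $D(L_p)$. As $\zeta_yf_y=f_y$, the product rule yields $(\lambda-L_p)(\zeta_yu_y)=f_y-e_y$, where
\[
e_y=\zeta_y(V-V(y))u_y+2\sum_{i,j}q_{ij}D_i\zeta_y\,D_ju_y+\dv(Q\nabla\zeta_y)\,u_y .
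\]
Recall that $Q$ and its first derivatives are bounded. By \eqref{eq.osc} and \eqref{eq.local},
\[
\|e_y\|_p\le\big(2KrC+C'\lambda^{-1/2}\big)\|f_y\|_p,\qquad\|V\zeta_yu_y\|_p\le2C\|f_y\|_p,
\]
where $C'$ is independent of $y$, $\lambda$ and $f$. We have $2KrC=2^{-d-2}$, so we can fix $\lambda$ so large that $\|e_y\|_p\le2^{-d-1}\|f_y\|_p$ for all $y$ and $f$.

\emph{Step 2: summation.}
Every point lies in at most $2^d$ of the cubes $y+(-r,r)^d$. Consequently, if $g_y$ vanishes outside $y+(-r,r)^d$ and $\|g_y\|_p\le\gamma\|f_y\|_p$ for all $y$, then
\begin{equation}\label{eq.overlap}
\Big\|\sum_yg_y\Big\|_p\le2^d\Big(\sum_y\|g_y\|_p^p\Big)^{1/p}\le2^d\gamma\|f\|_p .
\end{equation}
The finite sums $Rf=\sum_y\zeta_yu_y$ and $Ef=\sum_ye_y$ depend linearly on $f$ and satisfy
\begin{equation}\label{eq.param}
Rf\in D(L_p),\qquad(\lambda-L_p)Rf=f-Ef .
\end{equation}
By \eqref{eq.overlap}, the operators $R$ and $V_pR$ are bounded for the $L^p$-norm and $\|Ef\|_p\le\frac12\|f\|_p$. By \eqref{eq.param}, $A_pR$ is bounded as well. Extend $R$ and $E$ to $L^p(\R^d;\CC^m)$ by continuity. Since $A_p$ and $V_p$ are closed, \eqref{eq.param} holds for all $f\in L^p(\R^d;\CC^m)$. As $\|E\|\le\frac12$, the operator $R(I-E)^{-1}$ is a right inverse of $\lambda-L_p$.
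\end{proof}

\begin{cor}
There is a constant $M$ such that $\|u\|_{2,p}+\|Vu\|_p\le M\|L_pu\|_p$ for all $u\in D(L_p)$.
\end{cor}

\begin{proof}
The left-hand side is a complete norm on $D(L_p)$. It is stronger than the graph norm, which is complete by Theorem \ref{t.main}. The two norms are thus equivalent, and $2\|u\|_p\le\|L_pu\|_p$ by Lemma \ref{l.diss}.
\end{proof}

\section{Further properties of the semigroup}\label{s.further}

\subsection{Analyticity}
The Monniaux--Pr\"uss theorem also shows that $\{S_p(t)\}$ is analytic if the power angle of $-V_p$ is less than $\frac\pi2$, see \cite[Remark 3.4]{klmr}. The construction above gives a condition which is both necessary and sufficient.

\begin{prop}
The semigroup $\{S_p(t)\}$ is analytic if and only if there is $\kappa\ge0$ such that $|\Im\nu|\le\kappa|\Re\nu|$ for every $y\in\R^d$ and every eigenvalue $\nu$ of $V(y)$.
\end{prop}

\begin{proof}
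By the usual resolvent criterion (see \cite[Theorem II.4.6]{en} and \cite[Proposition 2.1.11]{lun}), analyticity is equivalent to the existence of $\lambda_0,M\ge1$ such that
\begin{equation}\label{eq.analytic}
|\lambda|\,\|(\lambda-L_p)^{-1}\|\le M,\qquad\Re\lambda\ge\lambda_0 .
\end{equation}

Suppose that $\kappa$ exists, and let $\Re\lambda\ge\omega$. An eigenvalue $\nu$ of $V(y)$ has negative real part, so $|\nu|\le(1+\kappa)|\Re\nu|\le(1+\kappa)|\lambda-\nu|$. Hence $|\lambda|\le(2+\kappa)\beta$ for $B=\lambda-V(y)$. By Lemma \ref{l.constant}, \eqref{eq.local} holds with $|\lambda|$ in place of $\lambda$ and $C_\kappa=(2+\kappa)C$ in place of $C$, and moreover $|\lambda|\,\|u_y\|_p\le C_\kappa\|f_y\|_p$. Carry out the proof of Theorem \ref{t.main} with the constant $C_\kappa$. For large $|\lambda|$ it gives $\|E\|\le\frac12$, and \eqref{eq.overlap} gives $|\lambda|\,\|R\|\le2^dC_\kappa$. Since $(\lambda-L_p)^{-1}=R(I-E)^{-1}$, we obtain \eqref{eq.analytic}.

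Conversely, assume \eqref{eq.analytic}. Put $r=(4KM)^{-1}$ and fix $\varphi\in C_c^\infty((-r,r)^d)$ with $\|\varphi\|_p=1$. Let $V(y)\xi=\nu\xi$ with $|\xi|=1$, and set $u=\varphi(\cdot-y)\xi$. Then $\|A_pu\|_p\le C_\varphi$ with $C_\varphi$ independent of $y$ and $\xi$, while $\|(V-\nu)u\|_p\le|\nu|/(2M)$ by \eqref{eq.osc}. For $\lambda=\lambda_0+i\Im\nu$ we find
\[
|\Im\nu|\le M\|(\lambda-L_p)u\|_p\le M(\lambda_0+|\Re\nu|+C_\varphi)+\tfrac12\big(|\Re\nu|+|\Im\nu|\big).
\]
Since $|\Re\nu|\ge1$ by \eqref{eq.diss}, the existence of $\kappa$ follows.
\end{proof}

\subsection{The domain in $L^1$}\label{ss.L1}
In \cite[Theorem 3.7]{klmr} the semigroup is extended to $L^1$, but the domain of its generator is left undetermined. Our proof makes no use of the UMD property, or even of reflexivity. For simplicity we treat $Q=I$. Let $A_1=\Delta-I$ with domain $\{u\in L^1:\Delta u\in L^1\}$.

\begin{prop}
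Let $Q=I$. The operator $L_1u=A_1u+Vu$ with domain
\[
\{u\in L^1(\R^d;\CC^m):\Delta u,\,Vu\in L^1(\R^d;\CC^m)\}
\]
generates a strongly continuous contraction semigroup, which agrees with $\{S_p(t)\}$ on $L^1\cap L^p$ for every $p\in(1,\infty)$.
\end{prop}

\begin{proof}
The heat semigroup on $L^1$ is contractive and bounded analytic, and its generator is $A_1+I$, see \cite[Example 3.7.6]{abhn}. Below, $c$ denotes constants depending only on $d$. For $\Re\mu\ge1$ and $g\in L^1(\R^d)$, the function $v=(\mu+1-\Delta)^{-1}g$ satisfies $|\mu|\,\|v\|_1\le c\|g\|_1$. The gradient of the heat kernel has $L^1$-norm $ct^{-1/2}$. Taking Laplace transforms, we get $v\in W^{1,1}$ and
\[
|\mu|^{1/2}\|\nabla v\|_1\le c\|(|\mu|+1-\Delta)v\|_1\le c\|g\|_1 .
\]
So Proposition \ref{p.scalar} holds for $p=1$, with the domain of $\Delta$ in place of $W^{2,p}$. This domain lies in $W^{1,1}$ and is therefore stable under multiplication by test functions.

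Next, let $u\in D(A_1)$ and $u^*=\mathbf{1}_{\{u\ne0\}}u/|u|$. Contractivity gives $\Re\int\la e^{t\Delta}u-u,u^*\ra\,dx\le0$, whence $\Re\int\la A_1u,u^*\ra\,dx\le-\|u\|_1$. Thus Lemma \ref{l.diss} holds for $p=1$, too. The proofs of Lemma \ref{l.constant} and Theorem \ref{t.main} now apply without change.

Finally, choose $\omega$, $c$ and $\zeta$ common to the exponents $1$ and $p$. The scalar resolvents for these exponents agree on $L^1\cap L^p$. Hence so do the operators $R$, $E$ and $R\sum_{n\ge0}E^n$, for all large $\lambda$. By Euler's formula the semigroups agree there as well.
\end{proof}

\end{document}
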